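\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Theorem of Lie-Kolchin type for a cone]
{Centroids and the Theorem of Lie-Kolchin type for a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Keum, Oguiso and Zhang proved that a Zariski connected solvable linear group
preserving a nonzero strictly convex closed cone has a common eigenvector in
that cone. First, we give a short proof which writes the eigenvector down: once
the group is in triangular form, it is the centroid of an explicit compact convex
subset of the cone. The argument needs no Perron-Frobenius theorem, no fixed
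point theorem and no induction. Next, we recall the consequence for
automorphisms of projective varieties and compact K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of automorphisms of a projective variety $X$, and let $G^{*}$
be the linear group which it induces on the N\'eron-Severi space
$\NS(X)_{\mathbf R}$. According to Tits [Ti], there are two possibilities:

\begin{itemize}
\item[(i)] $G^{*}$ has a non-abelian free subgroup;
\item[(ii)] some finite-index subgroup of $G^{*}$ is solvable and connected.
\end{itemize}

Throughout, a subgroup of $\GL(V)$ is said to be {\it connected} when its Zariski
closure in $\GL(V_{\mathbf C})$ is. Such a group may well be discrete.

The group $G^{*}$ also maps the nef cone of $X$ to itself. In case (ii), the
classical Lie-Kolchin Theorem provides a complex common eigenvector for the
subgroup, whereas geometric applications call for a nef one. This is supplied by
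the main theorem of Keum, Oguiso and Zhang ([KOZ], Theorem 1.1):

\begin{theorem} \label{theorem:intro}
{\bf (Theorem of Lie-Kolchin type for a cone)}
Suppose that a connected solvable group $G$ of linear automorphisms of a finite
dimensional real vector space preserves a strictly convex closed cone
$C \ne \{0\}$. Then some nonzero vector of $C$ is an eigenvector of every
element of $G$.
\end{theorem}

This result was used in [KOZ] to verify several cases of a conjecture of Tits
type. It was used again by Zhang [Zh] to prove that conjecture for compact
K\"ahler manifolds, and by Hu [Hu] for projective varieties in any
characteristic.

The original proof combines the Lie-Kolchin Theorem with an induction on the
derived length. The induction rests on the abelian case, due to Dinh and Sibony
[DS], and through it on the Birkhoff-Perron-Frobenius Theorem [Bir]. A recent
argument of Fl\'echelles [Fl], in the setting of convex projective geometry, uses
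induction on the dimension and the fixed point property of amenable groups.

\par\vskip 4pt

We shall prove Theorem \ref{theorem:intro}, together with its version for
virtually solvable groups (Theorem \ref{theorem:main}), by a direct construction.
Choose complex coordinates $z_1, \dots, z_r$ in which $G$ is upper triangular.
Let $m$ be the least index for which $z_{m+1} = \cdots = z_r = 0$ has a nonzero
solution in $C$. Then
$$K = \{x \in C \mid z_{m+1}(x) = \cdots = z_r(x) = 0, \ \ |z_m(x)| \le 1\}$$
is compact and convex, and each element of $G$ carries $K$ onto a positive
multiple of $K$. Therefore {\it the centroid of $K$ is a common eigenvector}.
The details are in Section 2, and the geometric consequence is recalled in
Section 3.

\section{Theorem of Lie-Kolchin type for a cone}

{\bf (2.1)} We fix a real vector space $V$ of finite dimension $r$, with a norm
$\Vert \cdot \Vert$, and view it inside $V_{\mathbf C} = V \otimes \mathbf C$.
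A {\it strictly convex closed cone} is a closed convex subset $C \subseteq V$
with $\mathbf R_{\ge 0}\, C = C$ and $C \cap (-C) = \{0\}$. A group is
{\it virtually solvable} if one of its finite-index subgroups is solvable.

\medskip
{\bf (2.2)} A subgroup of $\GL(V_{\mathbf C})$ is {\it triangularizable} if all
its elements are upper triangular in one basis of $V_{\mathbf C}$. We quote the
following textbook facts, and nothing else.

\begin{itemize}
\item[(a)] (Lie-Kolchin Theorem; [Bo], Corollary 10.5 and \S\S 1.2, 2.4.)
A connected solvable algebraic subgroup of $\GL(V_{\mathbf C})$ is
triangularizable. The Zariski closure of a solvable subgroup is solvable, and its
identity component has finite index in it.
\item[(b)] (Supporting hyperplanes.) Let $K$ be a nonempty convex subset of a
finite dimensional real vector space $W$, and suppose that $p \in W$ is not an
interior point of $K$. Then there is a nonzero linear form $\ell$ on $W$ such
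that $\ell(x - p) \ge 0$ for all $x \in K$.
\end{itemize}

\medskip
{\bf (2.3)} The goal of this section is the following statement, which contains
Theorem \ref{theorem:intro} and the whole of [KOZ], Theorem 2.1.

\begin{theorem} \label{theorem:main}
{\bf (Theorem of Lie-Kolchin type for a cone)}
Suppose that a virtually solvable group $G \subseteq \GL(V)$ preserves a strictly
convex closed cone $C \ne \{0\}$. Then some ray $\mathbf R_{\ge 0}\, v$, with
$v \in C \setminus \{0\}$, is stable under a finite-index subgroup $H$ of $G$.
One can take $H = G$ when $G$ is connected and solvable, and more generally when
$G$ is triangularizable.
\end{theorem}

We first explain how the proof is related to earlier work.

\begin{remark} \label{remark:history}
$ $
\par
(1) The proof in [KOZ] also begins with the triangular form given by (a). There
it serves to show that commutators are unipotent, which makes the induction on
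the derived length work. All the eigenvectors in $C$ are ultimately obtained from
[Bir] and from [DS], Proposition 4.1.

(2) Commuting matrices are simultaneously triangularizable. So the existence of
an eigenvector in $C$ for one automorphism of $C$, or for an abelian group of
them, is here a special case of the theorem and not an ingredient of its proof.
(Birkhoff's theorem says more about a single map, as it identifies the eigenvalue
with a spectral radius.)

(3) The closest argument known to us is that of Fl\'echelles ([Fl], Section 3),
for solvable groups acting on a properly convex projective domain. It compares an
invariant subspace with the domain, finds a fixed point in a quotient by
induction, lifts it to an invariant subspace, and appeals to amenability. An
induction of this kind was used earlier by Cooper, Long and Tillmann ([CLT],
Section 4) for groups without hyperbolic elements. Like these authors, we exploit
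an invariant subspace which meets the cone only at $0$. The new point is to
truncate the cone by the modulus of the next complex coordinate. The group then
only rescales the truncated cone, so that the quotient, the lifting and
amenability are all unnecessary.

(4) Producing a fixed point as a centroid is a classical device. See Marquis
([Ma], Lemma 4.2) for its use with groups preserving a bounded subset of a
properly convex domain.
\end{remark}

For completeness, we prove the two standard properties of the centroid which we
need.

\begin{lemma} \label{lemma:centroid}
Let $W \ne \{0\}$ be a finite dimensional real vector space with a Lebesgue
measure $dx$, and let $K$ be a compact convex subset which contains $0$ and spans
$W$. Then the centroid
$$b(K) := \frac{1}{\vol(K)} \int_K x \, dx$$
is an interior point of $K$, and $b(A(K)) = A(b(K))$ for all $A \in \GL(W)$.
\end{lemma}

\begin{proof}
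The set $K$ contains the simplex whose vertices are $0$ and a basis of $W$, so
$\vol(K) > 0$. The last assertion is the change of variables formula, as the
factor $|\det A|$ cancels. If $b(K)$ were not interior to $K$, then (b) would
give a linear form $\ell \ne 0$ with $\ell(x - b(K)) \ge 0$ on $K$. This function
vanishes only on a hyperplane, so its integral over $K$ would be positive. But
that integral is $0$ by the definition of $b(K)$.
\end{proof}

\medskip
{\it Proof of Theorem \ref{theorem:main}.}
Intersect a solvable finite-index subgroup of $G$ with the identity component of
its Zariski closure. By (a), this gives a triangularizable finite-index subgroup
$H$ of $G$. If $G$ is itself triangularizable, which by (a) is the case when it
is connected and solvable, we take $H = G$.

Let $e_1, \dots, e_r$ be a basis of $V_{\mathbf C}$ in which $H$ is upper
triangular. Put $F_0 = \{0\}$ and $F_i = \mathbf C e_1 + \cdots + \mathbf C e_i$.
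Since $C \cap F_r = C \ne \{0\}$, there is a least $m \ge 1$ such that
$$D := C \cap F_m \ne \{0\}.$$
The closed convex cone $D$ is mapped into itself by every $g \in H$ and by
$g^{-1}$. Hence $g(D) = D$, and $g$ restricts to an automorphism of the real span
$W \subseteq V$ of $D$.

For $x \in F_m$, let $z(x) \in \mathbf C$ be the coefficient of $e_m$ in $x$.
Let $\chi(g) \ne 0$ be the $(m,m)$-th entry of $g \in H$. Then
$$z(g(x)) = \chi(g)\, z(x) \qquad (x \in F_m).$$
The kernel of $z$ is $F_{m-1}$. So, by the minimality of $m$, the function $z$
has no zero on $D \setminus \{0\}$. Define
$$K := \{x \in D \mid |z(x)| \le 1\}.$$

\begin{claim} \label{claim:K}
$ $
\begin{itemize}
\item[(1)] $K$ is compact and convex, contains $0$, and spans $W$.
\item[(2)] $g(K) = |\chi(g)|\, K$ for every $g \in H$.
\end{itemize}
\end{claim}

\begin{proof}
(1) Clearly $K$ is closed and convex, and contains a positive multiple of every
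vector of $D$. On the compact set of unit vectors of $D$, the function $|z|$ has
a minimum $c > 0$. Hence $\Vert x \Vert \le 1/c$ on $K$.

(2) Since $g(D) = D$ and $D$ is a cone, both sides are equal to
$\{y \in D \mid |z(y)| \le |\chi(g)|\}$.
\end{proof}

Let $v := b(K)$. Applying Lemma \ref{lemma:centroid} to $g|_W$ and to the scalar
$|\chi(g)|$, we obtain
$$g(v) = b(g(K)) = b(|\chi(g)|\, K) = |\chi(g)|\, v \qquad (g \in H).$$
By the same lemma, $v$ lies in the interior of $K$ relative to $W$. The origin
does not, because $K \cap (-K) \subseteq C \cap (-C) = \{0\}$. Thus
$v \in C \setminus \{0\}$, and the theorem is proved. \qed

\begin{remark} \label{remark:after}
$ $
\par
(1) Applying $z$ to the last equation gives $\chi(g) = |\chi(g)|$, since
$z(v) \ne 0$. So the proof also locates the eigenvector and its eigenvalue. In
{\it any} $H$-stable complete flag of $V_{\mathbf C}$, the first member $F_m$
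which meets $C \setminus \{0\}$ contains a common eigenvector lying in $C$, and
$H$ acts on that vector by the character of $F_m/F_{m-1}$.

(2) One cannot take $H = G$ for every solvable group (cf.\ [DHZ]). For instance,
let $C = \mathbf R_{\ge 0}^2$, and let $G$ be generated by
$(x,y) \mapsto (2x,y)$ and $(x,y) \mapsto (y,x)$. The only eigenlines of the
first map are the two axes, and the second map exchanges them.
\end{remark}

\section{An algebro-geometric consequence}

{\bf (3.1)} Let $X$ be a projective variety (resp.\ a compact K\"ahler manifold)
of positive dimension. Let $V$ be $\NS(X)_{\mathbf R}$ (resp.\
$H^{1,1}(X, \mathbf R)$), and let $C$ be the nef cone, that is, the closure of
the ample cone (resp.\ of the K\"ahler cone). It is well known that $V$ is finite
dimensional and that $C$ is a nonzero strictly convex closed cone. The group
$\Aut(X)$ acts on $V$ by $g \mapsto (g^{-1})^{*}$ and preserves $C$. We thus
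recover the following (cf.\ [KOZ], Theorems 3.1 and 3.5):

\begin{theorem} \label{theorem:nef}
Let $G$ be a subgroup of $\Aut(X)$ whose image $G^{*}$ in $\GL(V)$ is virtually
solvable. Then there is a nonzero nef class whose ray is stable under a
finite-index subgroup $G_1$ of $G$. If $G^{*}$ is abelian, or connected and
solvable, one can take $G_1 = G$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{theorem:main} to $G^{*}$ and $C$, and let $G_1$ be the inverse
image of $H$ in $G$.
\end{proof}

{\bf (3.2)} The arithmetical version ([KOZ], Corollary 2.3) is the case of
Theorem \ref{theorem:intro} in which $G$ preserves a lattice. The other
applications of the cone theorem in [KOZ], Sections 3--5, depend only on its
statement, so they hold unchanged with the proof given here.

\begin{thebibliography}{KOZ}

\bibitem[Bir]{Bir} G. Birkhoff, {\it Linear transformations with invariant
cones}, Amer. Math. Monthly {\bf 74} (1967), 274--276.

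\bibitem[Bo]{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts
in Math. {\bf 126}, Springer, 1991.

\bibitem[CLT]{CLT} D. Cooper, D. Long and S. Tillmann, {\it On convex projective
manifolds and cusps}, Adv. Math. {\bf 277} (2015), 181--251; arXiv:1109.0585.

\bibitem[DHZ]{DHZ} T.-C. Dinh, F. Hu and D.-Q. Zhang, {\it Compact K\"ahler
manifolds admitting large solvable groups of automorphisms}, Adv. Math.
{\bf 281} (2015), 333--352; arXiv:1502.07060.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, {\it Groupes commutatifs
d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J.
{\bf 123} (2004), 311--328.

\bibitem[Fl]{Fl} B. Fl\'echelles, {\it On cusp holonomies in strictly convex
projective geometry}, arXiv:2512.00197.

\bibitem[Hu]{Hu} F. Hu, {\it A theorem of Tits type for automorphism groups of
projective varieties in arbitrary characteristic} (with an appendix by
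T. Terasoma), arXiv:1801.06555.

\bibitem[KOZ]{KOZ} J. Keum, K. Oguiso and D.-Q. Zhang, {\it Conjecture of Tits
type for complex varieties and Theorem of Lie-Kolchin type for a cone}, Math.
Res. Lett. {\bf 16} (2009), 133--148; arXiv:math/0703103.

\bibitem[Ma]{Ma} L. Marquis, {\it Around groups in Hilbert geometry}, in:
Handbook of Hilbert geometry, Eur. Math. Soc., 2014; arXiv:1303.7099.

\bibitem[Ti]{Ti} J. Tits, {\it Free subgroups in linear groups}, J. Algebra
{\bf 20} (1972), 250--270.

\bibitem[Zh]{Zh} D.-Q. Zhang, {\it A theorem of Tits type for compact K\"ahler
manifolds}, Invent. Math. {\bf 176} (2009), 449--459; arXiv:0805.4114.

\end{thebibliography}

\end{document}
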